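\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lattice}[1]{\langle #1 \rangle}

\begin{document}

\title{A pfaffian cubic fourfold on every component of $\cC_8\cap\cC_{14}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Auel, Bernardara, Bolognesi, and
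V\'arilly-Alvarado: the locus $\cC_8\cap\cC_{14}$ of cubic fourfolds has five
components, the parity of the discriminant governs their Clifford invariants,
and pfaffians are dense in the component of discriminant 32. The proof deforms
a single sparse pfaffian lying on all five components. It uses neither the
description of the image of the period map, nor discriminant forms, nor the
geometry of associated K3 surfaces, and every computation is done by hand.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{cubic fourfold} we mean a smooth complex hypersurface
$X\subset\PP^5$ of degree 3. Write $h$ for the hyperplane class,
$A(X)\subset H^4(X,\ZZ)$ for the lattice of classes of algebraic 2-cycles, and
$d_X$ for its discriminant. In the moduli space $\cC$ of cubic fourfolds,
Hassett's divisor $\cC_d$ consists of those $X$ for which $h^2$ lies in a
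primitive rank 2 sublattice of $A(X)$ of discriminant $d$; see \cite{Ha00}.

Two of these divisors carry well-known rationality constructions. The divisor
$\cC_{14}$ is the closure of the locus of \emph{pfaffian} cubic fourfolds,
whose equation is the pfaffian of a skew-symmetric $6\times6$ matrix of linear
forms; Beauville and Donagi \cite{BD} show that these are rational. A member
of $\cC_8$ contains a plane, and projecting from it yields a quadric surface
bundle over $\PP^2$. When the degeneration curve is smooth, the even Clifford
algebra defines a Brauer class $\beta$ on the double plane branched along it,
the \emph{Clifford invariant}. If $\beta$ is trivial, then $X$ is rational;
see \cite{Ha99}. Auel, Bernardara, Bolognesi, and V\'arilly-Alvarado
\cite{ABBV} determine how the two constructions meet. As in their paper, a
member of $\cC_8\cap\cC_{14}$ is called \emph{general} if $A(X)$ has rank 3.
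We will see that this excludes only countably many proper subvarieties of each
component.

\begin{thmintro}
\label{thm:main}
There are exactly five irreducible components of $\cC_8\cap\cC_{14}$. Each has
codimension 2 in $\cC$, and their general members have
$d_X=21$, $29$, $32$, $36$, and $37$, respectively. A general member has
trivial Clifford invariant exactly when $d_X$ is odd. In each of the
components with $d_X=29,32,36,37$, the pfaffian locus contains a dense Zariski
open subset.
\end{thmintro}

This contains the main theorem of \cite{ABBV}, where density is asserted for
$d_X=32$. The proof there obtains the components from the theorem of Laza and
Looijenga on the image of the period map, by way of a search for roots and a
computation of five discriminant forms. For density, it uses an example whose
K3 surface is shown to have Picard rank 2 by computer point counts. It also
appeals to the openness of the pfaffian locus in $\cC_{14}$. Bolognesi, Russo,
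and Staglian\`o \cite{BRS} later showed that this locus is not open, and they
repaired the argument by studying surfaces with one apparent double point,
together with examples checked by computer.

Two more recent results give another route. Yang and Yu \cite[Thm.~1.1]{YY}
prove nonemptiness and irreducibility for a large class of lattice-theoretic
loci in $\cC$, from the Laza--Looijenga theorem and Nikulin's theory. Auel
\cite[Thm.~1]{Auel} proves that a member of $\cC_{14}$ without two disjoint
planes is pfaffian, from the Brill--Noether theory of curves on K3 surfaces.

We use none of these results. Our proof is built on the cubic
\begin{equation}
\label{eq:cubic}
\sum_{i=1}^3 x_iy_i(x_i+y_i)=\prod_{i=1}^3(x_i+y_i).
\end{equation}
It is pfaffian, and the planes visible in its equation place it on all five
components. When its matrix is deformed, the second Chern class $\Sigma$ of
the kernel bundle stays algebraic. A short calculation with fifteen quadrics
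gives the converse: every small deformation of \eqref{eq:cubic} on which
$\Sigma$ stays algebraic is pfaffian. Because we follow a class, the example
need not be general in any component, and no Picard rank has to be bounded.
Apart from standard facts recalled at the start of \S\ref{sec:lattices} and
\S\ref{sec:components}, the deepest of which is Voisin's Torelli theorem, the
argument is self-contained.

Several ingredients are borrowed. The parity argument for $\beta$ is
essentially that of \cite{ABBV}, and irreducibility comes from a classical
argument of Eichler, which we reproduce. The idea of placing one special cubic
on many Noether--Lefschetz loci appears in \cite{YY}, for the Fermat cubic.
The choice of planes was suggested by the classification, due to Manivel and
Mezzetti \cite{MM}, of planes of skew-symmetric $6\times6$ matrices of
constant rank 4 into four types. See also Galluzzi and van Geemen \cite{GvG}
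for a normal form of the matrix on the component with $d_X=36$.

The paper has four sections. In \S\ref{sec:lattices}, we list the five
possible lattices and read off the Clifford invariant. In
\S\ref{sec:components}, we show that each lattice accounts for at most one
component. In \S\ref{sec:deform}, we give a criterion for the density of
pfaffians. In \S\ref{sec:example}, we examine the cubic \eqref{eq:cubic} and
deduce Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices and Clifford invariants}
\label{sec:lattices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we reduce the numerical part of Theorem~\ref{thm:main} to a
binary quadratic form. We need the following facts about a cubic fourfold $X$.

\begin{enumerate}
\item[(F1)] The lattice $A(X)$ equals $H^4(X,\ZZ)\cap H^{2,2}(X)$
\cite[Thm.~18]{Vo07}, so it is positive definite and primitive in
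$H^4(X,\ZZ)$. The locus $\cC_d$ is empty for $d<8$ \cite[Thm.~1.0.1]{Ha00}.

\item[(F2)] Every member of $\cC_8$ contains a plane. A plane $P\subset X$ has
$h^2.P=1$ and $P^2=3$, and two distinct planes that meet have intersection
number $\pm1$. If no other plane of $X$ meets $P$, then the degeneration curve
of the projection from $P$ is smooth; see \cite[\S1, \S3]{Vo86}. In that case,
$\beta$ is trivial if and only if some class in $A(X)$ has odd intersection
with $h^2-P$ \cite[Prop.~4.7]{Ku}.
\end{enumerate}

Two classes $(P,\Sigma)$ will be called a \emph{pair of type $n$} if they have
the intersection numbers
\begin{equation}
\label{eq:gram}
\begin{array}{c|ccc}
 & h^2 & P & \Sigma\\ \hline
h^2 & 3 & 1 & 5\\
P & 1 & 3 & n\\
\Sigma & 5 & n & 13
\end{array}
\end{equation}
(In the notation of \cite{ABBV}, $\Sigma=3h^2-T$ and $n=3-\tau$.) The
determinant of \eqref{eq:gram} is $d_n=29+10n-3n^2$, so that
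\[
(d_0,d_1,d_2,d_3,d_4)=(29,36,37,32,21).
\]
Let $\cZ_n\subset\cC$ be the set of $X$ such that $A(X)$ contains a pair of
type $n$.

\begin{lemma}
\label{lem:lattice}
If $(P,\Sigma)$ is a pair of type $n$ in $A(X)$, then $0\le n\le4$ and
$\lattice{h^2,P,\Sigma}$ is a primitive sublattice of rank 3. Moreover,
$\cC_8\cap\cC_{14}=\cZ_0\cup\dots\cup\cZ_4$.
\end{lemma}

\begin{proof}
The discriminant $\delta(v)=3v^2-(h^2.v)^2$ of $\lattice{h^2,v}$ is a
quadratic form on the free abelian group $A(X)/\ZZ h^2$. By (F1), it is at
least 8 on every nonzero vector. Its Gram matrix on $P,\Sigma$ is
\[
\begin{pmatrix} 8 & 3n-5\\ 3n-5 & 14\end{pmatrix}.
\]
The vectors $\Sigma\pm P$ are nonzero since $\delta(P)\ne\delta(\Sigma)$.
Hence $22\pm2(3n-5)\ge8$, which means that $0\le n\le4$. The determinant of
this matrix is then positive and at most 112. If $\lattice{h^2,P,\Sigma}$ were
not primitive, then $A(X)/\ZZ h^2$ would contain a binary lattice of
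determinant $\Delta\le112/4$. By the classical bound for reduced binary forms,
it would have a nonzero vector with $\delta\le\sqrt{4\Delta/3}<8$, a
contradiction.

In particular, $\lattice{h^2,P}$ and $\lattice{h^2,\Sigma}$ are primitive, so
$\cZ_n\subset\cC_8\cap\cC_{14}$. Conversely, if $X\in\cC_8\cap\cC_{14}$, then
$A(X)$ contains classes $P$ and $\Sigma$ with $\delta(P)=8$ and
$\delta(\Sigma)=14$. Their degrees are prime to 3. After changing signs and
adding multiples of $h^2$, we have $h^2.P=1$ and $h^2.\Sigma=5$, and therefore
$P^2=3$ and $\Sigma^2=13$.
\end{proof}

\begin{prop}
\label{prop:clifford}
Let $X\in\cC_8\cap\cC_{14}$ have $A(X)$ of rank 3, and let $P\subset X$ be any
plane. Then the Clifford invariant attached to $P$ is defined, and it is
trivial exactly when $d_X$ is odd.
\end{prop}

\begin{proof}
Choose $\Sigma\in A(X)$ with $h^2.\Sigma=5$ and $\Sigma^2=13$, and set
$n=P.\Sigma$. By Lemma~\ref{lem:lattice}, we have
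$A(X)=\lattice{h^2,P,\Sigma}$ and $d_X=d_n\ge21$. A second plane $P'$ meeting
$P$ would give a sublattice $\lattice{h^2,P,P'}$ of discriminant 20 or 16,
which is impossible. Thus (F2) applies. The class $h^2-P$ has intersection
numbers $2$, $-2$, and $5-n$ with $h^2$, $P$, and $\Sigma$. So $\beta$ is
trivial exactly when $n$ is even, that is, when $d_n$ is odd.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The components of $\cC_8\cap\cC_{14}$}
\label{sec:components}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that each nonempty $\cZ_n$ is irreducible. We first
recall the period map, following \cite[\S2]{Ha00}. Consider the unimodular
lattice
\[
\Lambda=\ZZ^3\oplus E_8\oplus E_8\oplus U\oplus U',
\qquad h^2=(1,1,1)\in\ZZ^3,
\]
where $U$ and $U'$ are hyperbolic planes. The orthogonal complement of $h^2$
is even. Let $\cD$ be one of the two connected components of
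\[
\{[\omega]\in\PP(\Lambda\otimes\CC)\;:\;
\omega.h^2=\omega^2=0,\ \omega.\bar\omega<0\},
\]
let $\Gamma$ be the group of isometries of $\Lambda$ preserving $h^2$ and
$\cD$, and let $q:\cD\to\Gamma\backslash\cD$ be the quotient map. Every cubic
fourfold has a \emph{marking}, that is, an isometry $H^4(X,\ZZ)\cong\Lambda$
that preserves $h^2$ and takes $H^{3,1}(X)$ to a point $[\omega]\in\cD$, its
\emph{period}. The marking identifies $A(X)$ with $\Lambda\cap\omega^\perp$.

\begin{enumerate}
\item[(F3)] The period map identifies $\cC$ with a Zariski open subset of the
quasi-projective variety $\Gamma\backslash\cD$. Its local lifts, from open
sets of smooth cubic forms to $\cD$, are submersions. These are the global and
infinitesimal Torelli theorems; see \cite{Vo86} and \cite[\S2.2]{Ha00}.

\item[(F4)] If $L\subset\Lambda$ is positive definite of rank $r$ and contains
$h^2$, then $\cD_L=\{[\omega]\in\cD:\omega\perp L\}$ is a connected complex
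manifold of dimension $21-r$, the symmetric domain of $L^\perp$. By the theory
of Baily and Borel, $q(\cD_L)$ is a closed algebraic subset of the same
dimension; cf.\ \cite[\S3.1]{Ha00} and \cite[\S2.3]{Ha16}.
\end{enumerate}

By the identity principle, $q(\cD_L)$ is irreducible, and the image of any
nonempty open subset of $\cD_L$ is Zariski dense in it.

The next lemma is a form of Eichler's criterion, and its proof is the
classical one; cf.\ \cite[Prop.~3.3]{GHS}.

\begin{lemma}
\label{lem:eichler}
Let $K\subset\Lambda$ be a primitive sublattice containing $h^2$ and
orthogonal to $U\oplus U'$. Suppose that $v,w\in\Lambda$ have primitive images
in $\Lambda/K$, that $v^2=w^2$, and that $v-w\in K^\perp$. Then $v$ and $w$
lie in one orbit of the pointwise stabilizer $G\subset\Gamma$ of $K$.
\end{lemma}

\begin{proof}
The hypotheses persist when $v$ and $w$ are moved independently by $G$. View
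$U\oplus U'$ as the integral $2\times2$ matrices with norm $2\det$, with $U'$
the diagonal and $U$ the antidiagonal matrices. Left and right multiplications
by $\SL_2(\ZZ)$, extended by the identity, belong to $G$; they preserve $\cD$
because $\SL_2(\RR)$ is connected. Row and column operations diagonalize any
integral matrix, so we may assume that $v,w\perp U$.

Let $e,f$ be a basis of $U$ with $e^2=f^2=0$ and $e.f=1$. Any
$a\in(K\oplus U)^\perp$ has even norm, so
\[
t_{e,a}(x)=x+(x.e)\,a-\bigl(x.a+\tfrac12a^2\,(x.e)\bigr)\,e
\]
is an isometry of $\Lambda$ fixing $K$. The real isometries $t_{e,sa}$, for
$0\le s\le1$, join it to the identity, so $t_{e,a}\in G$. Likewise
$t_{f,a}\in G$.

Since $\Lambda$ is unimodular and $v$ is primitive in $\Lambda/K$, some
$a\in K^\perp$ has $v.a=-1$. We may discard the $U$-component of $a$, and then
$t_{e,a}(v)=v+e$. In the same way, $w+e$ lies in the orbit of $w$. Finally,
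$t_{f,w-v}(v+e)=w+e+kf$ for some $k\in\ZZ$, and comparing norms gives $k=0$.
\end{proof}

\begin{prop}
\label{prop:irreducible}
Let $X_0$ be a marked cubic fourfold with a pair $(P,\Sigma)$ of type $n$ in
$A(X_0)$, and put $L=\lattice{h^2,P,\Sigma}\subset\Lambda$. Then
$\cZ_n=\cC\cap q(\cD_L)$, and this is an irreducible closed subset of $\cC$ of
dimension 18. Outside countably many proper subvarieties, its members satisfy
$A(X)\cong L$.
\end{prop}

\begin{proof}
Fix a vector $\alpha$ of norm 2 in a summand $E_8$, and put
$P_*=(1,0,0)+\alpha\in\Lambda$. Then $h^2.P_*=1$ and $P_*^2=3$, and
$\lattice{h^2,P_*}$ is primitive and orthogonal to $U\oplus U'$.

Let $X$ be any marked cubic fourfold with a pair $(P',\Sigma')$ of type $n$ in
$A(X)$. By Lemma~\ref{lem:lattice}, both $L$ and $\lattice{h^2,P',\Sigma'}$
are primitive in $\Lambda$. Lemma~\ref{lem:eichler} with $K=\ZZ h^2$ lets us
move each of the two pairs by $\Gamma$ so that its first member is $P_*$. The
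same lemma with $K=\lattice{h^2,P_*}$ then matches their second members. Hence
some element of $\Gamma$ takes $(P',\Sigma')$ to $(P,\Sigma)$, and so takes
the period of $X$ into $\cD_L$. Conversely, a cubic fourfold with a period in
$\cD_L$ has $L\subset A(X)$. This proves that $\cZ_n=\cC\cap q(\cD_L)$.

By (F3) and (F4), the set $\cZ_n$ is thus closed in $\cC$, and is a nonempty
Zariski open subset of an irreducible variety of dimension 18. If
$A(X)\supsetneq L$, then $A(X)$ has rank at least 4, so $X$ lies in one of
countably many subvarieties $q(\cD_{L'})$ of dimension at most 17.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of pfaffians}
\label{sec:deform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we attach a class $\Sigma$ to a pfaffian presentation and
follow it under deformation. Let $R$ be the homogeneous coordinate ring of
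$\PP^5$. Let $M$ be a skew-symmetric $6\times6$ matrix of linear forms such
that $X_M=\{\pf M=0\}$ is a (smooth) cubic fourfold. Write $\pf_{ij}M$ for the
pfaffian obtained by deleting rows and columns $i$ and $j$, and $I_M\subset R$
for the ideal generated by these fifteen quadrics. The derivative of the
pfaffian at $M$, in the direction of a matrix $(m'_{ij})$, is
\begin{equation}
\label{eq:derivative}
\sum_{i<j}(-1)^{i+j+1}\,m'_{ij}\,\pf_{ij}M.
\end{equation}
In particular, the partial derivatives of $\pf M$ lie in $I_M$. As $X_M$ is
smooth, $M$ has rank exactly 4 at each of its points. The kernel of $M$ is
therefore a rank 2 subbundle $N_M\subset\ko_{X_M}^6$. We set
$\Sigma_M=c_2(N_M)\in A(X_M)$.

This is the class of the quintic del Pezzo surfaces in $X_M$, and its
intersection numbers are well known. They can be computed directly from the
correspondence used in \cite{BD} to prove rationality.

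\begin{lemma}
\label{lem:chern}
We have $h^2.\Sigma_M=5$ and $\Sigma_M^2=13$.
\end{lemma}

\begin{proof}
Drop the subscript $M$. By skew-symmetry, there is an exact sequence
\[
0\to N\to\ko_X^6\xrightarrow{\,M\,}\ko_X(1)^6\to N^\vee(1)\to0,
\]
so $c(N)(1+h)^6=c(N^\vee(1))$. In degree 1, this gives $c_1(N)=-2h$. In degree
3, it gives $6h\Sigma-30h^3+20h^3=0$. Since $h^4=3$, we get $h^2.\Sigma=5$.

Now project $\PP(N)=\{(p,[v])\in\PP^5\times\PP^5:M(p)v=0\}$ to the second
factor. For fixed $v\ne0$, the six linear equations $M(p)v=0$ in $p$ are
dependent, because $v^tM(p)v=0$. So every fiber is a nonempty linear space. As
$\PP(N)$ is irreducible of dimension 5, the general fiber is a point and the
projection has degree 1. This degree is also the top Segre class of $N$, which
is the degree 4 part of $(1-2h+\Sigma)^{-1}$. Thus
$1=16h^4-12h^2.\Sigma+\Sigma^2=\Sigma^2-12$.
\end{proof}

Formula \eqref{eq:derivative} is the usual means of measuring the family of
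pfaffian hypersurfaces; cf.\ \cite{Be} and its appendix by Schreyer. We
combine it with the period map.

\begin{prop}
\label{prop:dense}
Suppose that $\dim(R/I_M)_3\le1$ and that $X_M$ contains a plane $P$ with
$P.\Sigma_M=n$. Then $X_M\in\cZ_n$, and the pfaffian locus contains a dense
Zariski open subset of $\cZ_n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chern}, $(P,\Sigma_M)$ is a pair of type $n$. Let $B$ be a
small ball around $M$ in the space of skew-symmetric matrices of linear forms.
Mark the family $(X_{M'})_{M'\in B}$, and let $\wp:B\to\cD$ be its period map.
The kernels $N_{M'}$ form a vector bundle on the total space, so
$\Sigma_{M'}$ is a constant class $\Sigma\in\Lambda$. Hence $\wp$ takes values
in the 19-dimensional manifold $\cD_K$, where $K=\lattice{h^2,\Sigma}$.

By (F3), $\wp$ is the composite of $\pf:B\to R_3$ and a submersion to the
20-dimensional manifold $\cD$. By \eqref{eq:derivative}, the differential of
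$\pf$ at $M$ has image $(I_M)_3$, of codimension at most 1. So the
differential of $\wp$ at $M$ has rank at least 19, and $\wp(B)$ contains a
neighborhood of $\wp(M)$ in $\cD_K$.

For $L=\lattice{h^2,P,\Sigma}$, we have $\wp(M)\in\cD_L\subset\cD_K$. Thus a
nonempty open subset of $\cD_L$ consists of periods of pfaffian cubic
fourfolds. Its image is Zariski dense in $\cZ_n=\cC\cap q(\cD_L)$. The
pfaffian locus is constructible by Chevalley's theorem, so it contains a dense
open subset of $\cZ_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A pfaffian on all five components}
\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we study the cubic \eqref{eq:cubic} and complete the proof of
Theorem~\ref{thm:main}. Take coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ on $\PP^5$
and put $z_i=x_i+y_i$. The letters $i,j,k$ always denote distinct elements of
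$\{1,2,3\}$.

\begin{theorem}
\label{thm:example}
Consider the matrix
\[
M=\begin{pmatrix}
0 & x_3 & -x_2 & z_1 & 0 & 0\\
-x_3 & 0 & x_1 & 0 & z_2 & 0\\
x_2 & -x_1 & 0 & 0 & 0 & z_3\\
-z_1 & 0 & 0 & 0 & y_3 & -y_2\\
0 & -z_2 & 0 & -y_3 & 0 & y_1\\
0 & 0 & -z_3 & y_2 & -y_1 & 0
\end{pmatrix}
\]
and the hypersurface $X$ defined by
$\pf M=x_1y_1z_1+x_2y_2z_2+x_3y_3z_3-z_1z_2z_3$. Then:
\begin{enumerate}
\item[(a)] $X$ is smooth.
\item[(b)] $\dim(R/I_M)_3\le1$.
\item[(c)] $X$ contains the planes
\begin{align*}
P_0&=\{z_1=x_2=x_3=0\}, & P_1&=\{z_1=z_2=z_3=0\},\\
P_2&=\{z_1=x_2=z_3=0\}, & P_3&=\{z_1=x_2=y_3=0\},
\end{align*}
and $P_n.\Sigma_M=n$ for $0\le n\le3$.
\item[(d)] $X$ lies in $\cZ_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
For part (a), use the coordinates $z_i$ and $u_i=x_i-y_i$, in which
\[
4\pf M=\sum_i z_i(z_i^2-u_i^2)-4z_1z_2z_3.
\]
At a singular point, $z_iu_i=0$ and $3z_i^2-u_i^2=4z_jz_k$ for all $i$. Hence
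$3z_i^3=4z_1z_2z_3$. The product of these three equations reads
$27(z_1z_2z_3)^3=64(z_1z_2z_3)^3$. So $z_1z_2z_3=0$, then all $z_i$ vanish,
and then all $u_i$ vanish, which is impossible.

For part (b), the fifteen generators of $I_M$ are, up to sign,
\[
x_iz_i,\qquad y_iz_i,\qquad x_iy_j,\qquad x_iy_i-z_jz_k.
\]
We compute in $R/I_M$, where $x_i^2=-x_iy_i=y_i^2=-z_jz_k$. A cubic monomial
in which the index $i$ occurs exactly twice equals $\pm y_i^2x_j$ or
$\pm x_i^2y_j$, so it vanishes. One in which $i$ occurs three times equals
$\pm x_iz_jz_k$ or $\pm y_iz_jz_k$, so it is a combination of monomials with
three distinct indices. Among the latter, only $x_1x_2x_3$ and $y_1y_2y_3$ can
be nonzero, and
\[
x_1x_2x_3+y_1y_2y_3=z_1z_2z_3=z_1x_1y_1=0.
\]
Thus $x_1x_2x_3$ spans $(R/I_M)_3$.

For part (c), each of the four terms of $\pf M$ vanishes on each $P_n$. On
$P_0$, the first column of $M$ is zero. So $N_M|_{P_0}$ has a nowhere
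vanishing section, and $P_0.\Sigma_M=0$. On $P_1$, where $y_i=-x_i$, the
kernel is spanned at every point by $(x_1,x_2,x_3,0,0,0)$ and
$(0,0,0,x_1,x_2,x_3)$. So $N_M|_{P_1}\cong\ko(-1)^2$, and $P_1.\Sigma_M=1$.

The involution of $X$ exchanging each $x_i$ with $y_i$ takes $M$ to $J^tMJ$,
where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in
$3\times3$ blocks, and therefore preserves $\Sigma_M$. It takes $P_2$ to
$P_2'=\{z_1=y_2=z_3=0\}$, so $P_2'.\Sigma_M=P_2.\Sigma_M$. On the linear
spaces $\{z_1=z_3=0\}$ and $\{z_1=x_2=0\}$, the equation of $X$ restricts to
$x_2y_2z_2$ and $x_3y_3z_3$, respectively. Hence
\[
h^2=P_1+P_2+P_2'=P_0+P_2+P_3.
\]
Since $h^2.\Sigma_M=5$, the first expression gives $P_2.\Sigma_M=2$, and the
second then gives $P_3.\Sigma_M=3$.

For part (d), the plane $P'=\{x_1=z_2=y_3=0\}$ lies in $X$ and is disjoint
from $P_0$. The class $\Sigma'=h^2+P_0+P'$ thus satisfies $h^2.\Sigma'=5$,
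$(\Sigma')^2=13$, and $P_0.\Sigma'=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:example} and Lemma~\ref{lem:chern}, all of
$\cZ_0,\dots,\cZ_4$ are nonempty. By Proposition~\ref{prop:irreducible}, each
$\cZ_n$ is closed and irreducible of dimension 18, and its general member has
$d_X=d_n$. The five numbers $d_n$ are distinct, so the five loci are distinct.
Their union is $\cC_8\cap\cC_{14}$ by Lemma~\ref{lem:lattice}, so they are its
irreducible components. The assertion on the Clifford invariant is
Proposition~\ref{prop:clifford}. Lastly, parts (a)--(c) of
Theorem~\ref{thm:example} let us apply Proposition~\ref{prop:dense} for
$n=0,1,2,3$, that is, for $d_X=29,36,37,32$.
\end{proof}

\begin{remark}
The class $\Sigma'$ in part (d) differs from $\Sigma_M$, so the argument says
nothing about pfaffians in $\cZ_4$. Indeed, the general member of this
component is not pfaffian; see \cite{BRS}. The cubic \eqref{eq:cubic} is
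therefore a point at which the pfaffian locus fails to be open in $\cC_{14}$.
The proof of Proposition~\ref{prop:dense} concerns only the local branch of
$\cC_{14}$ along which $\Sigma_M$ stays algebraic. Openness in this weaker
sense was suggested in the introduction of \cite{Auel}.
\end{remark}

\begin{thebibliography}{ABBV}

\bibitem[Au]{Auel}
A.~Auel, \emph{Brill--Noether special cubic fourfolds of discriminant 14},
arXiv:2007.15590.

\bibitem[ABBV]{ABBV}
A.~Auel, M.~Bernardara, M.~Bolognesi, and A.~V\'arilly-Alvarado,
\emph{Cubic fourfolds containing a plane and a quintic del Pezzo surface},
Algebr. Geom. \textbf{1} (2014), 181--193.

\bibitem[Be]{Be}
A.~Beauville, \emph{Determinantal hypersurfaces},
Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BD]{BD}
A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une
hypersurface cubique de dimension 4},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 703--706.

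\bibitem[BRS]{BRS}
M.~Bolognesi, F.~Russo, and G.~Staglian\`o, \emph{Some loci of rational cubic
fourfolds}, Math. Ann. \textbf{373} (2019), 165--190.

\bibitem[GvG]{GvG}
F.~Galluzzi and B.~van Geemen, \emph{Some families of birational cubic and
Verra fourfolds}, arXiv:2611.15908.

\bibitem[GHS]{GHS}
V.~Gritsenko, K.~Hulek, and G.~K.~Sankaran, \emph{Abelianisation of orthogonal
groups and the fundamental group of modular varieties},
J. Algebra \textbf{322} (2009), 463--478.

\bibitem[Ha1]{Ha99}
B.~Hassett, \emph{Some rational cubic fourfolds},
J. Algebraic Geom. \textbf{8} (1999), 103--114.

\bibitem[Ha2]{Ha00}
B.~Hassett, \emph{Special cubic fourfolds},
Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Ha3]{Ha16}
B.~Hassett, \emph{Cubic fourfolds, K3 surfaces, and rationality questions},
in: Rationality problems in algebraic geometry, Lecture Notes in Math.
\textbf{2172}, Springer, 2016, 29--66.

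\bibitem[Ku]{Ku}
A.~Kuznetsov, \emph{Derived categories of cubic fourfolds},
in: Cohomological and geometric approaches to rationality problems,
Progr. Math. \textbf{282}, Birkh\"auser, 2010, 219--243.

\bibitem[MM]{MM}
L.~Manivel and E.~Mezzetti, \emph{On linear spaces of skew-symmetric matrices
of constant rank}, Manuscripta Math. \textbf{117} (2005), 319--331.

\bibitem[Vo1]{Vo86}
C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$},
Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172} (2008),
455--458.

\bibitem[Vo2]{Vo07}
C.~Voisin, \emph{Some aspects of the Hodge conjecture},
Jpn. J. Math. \textbf{2} (2007), 261--296.

\bibitem[YY]{YY}
S.~Yang and X.~Yu, \emph{On lattice polarizable cubic fourfolds},
arXiv:2103.09132.

\end{thebibliography}

\end{document}
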